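\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bone}{\boldsymbol{1}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bpi}{\boldsymbol{\pi}}
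\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}

\begin{document}

\title[Strong laws for balanced urns]{A Short Proof of the Strong Laws for Urn Models with Balanced Replacement Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an urn whose replacement matrix is nonnegative and has equal row sums, but need not be irreducible. Dasgupta and Maulik found the almost sure and $L^2$ growth rate of every color count. They also identified the limits, for matrices in a canonical form satisfying one further condition. We give a short proof of both results. On the time scale of the harmonic numbers, the urn solves a linear integral equation, whose noise term is controlled by a single square integrable random variable. Dominated convergence then shows that the urn grows like the exponential of the replacement matrix, started from a random vector. No Jordan vectors are used, and the induction over the blocks is purely deterministic. The proof also gives a formula for the limits and shows that they are almost surely positive, without the canonical form or the further condition.
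\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An urn contains balls of the colors $1,\ldots,D$, in amounts which need not be integers. Its composition after $N$ draws is the row vector $\bC_N$. The initial composition $\bC_0$ is a fixed probability vector with positive coordinates. The replacement matrix $\bR$ is a fixed $D\times D$ matrix with nonnegative entries. It is \emph{balanced}, which we take to mean that every row adds up to one. At the $N$-th draw, color $i$ is selected with probability $C_{N-1,i}/N$, and the $i$-th row of $\bR$ is added to the urn. Let $\bchi_N$ be the unit row vector marking the selected color and let $\cF_N=\sigma(\bchi_1,\ldots,\bchi_N)$. Then
\begin{equation}\label{eq:evol}
\bC_N=\bC_{N-1}+\bchi_N\bR,\qquad \E[\bchi_N\mid\cF_{N-1}]=\frac{\bC_{N-1}}{N},\qquad \bC_N\bone=N+1 .
\end{equation}
The problem is to find how fast each coordinate of $\bC_N$ grows.

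\begin{defn}
A nonnegative square matrix $\bQ$ is \emph{irreducible} if each entry is positive in some power $\bQ^n$ with $n\ge1$. Its \emph{character} is then its Perron--Frobenius eigenvalue. The character of a zero matrix is $0$.
\end{defn}

We use the following standard facts \citep[Chapter~1 and Section~2.3]{seneta}. The character $\mu$ of an irreducible matrix $\bQ$ is positive, and lies between the smallest and the largest row sum. It has positive left and right eigenvectors $\bpi$ and $\bzeta$, which we normalize by $\bpi\bone=\bpi\bzeta=1$. It is algebraically simple, and all other eigenvalues have smaller real part. Hence
\begin{equation}\label{eq:PF}
e^{t(\bQ-\mu\bI)}\to\bzeta\bpi\qquad\text{as } t\to\infty .
\end{equation}
Also, $e^{t\bQ}$ has positive entries for $t>0$. These last two properties remain true for the scalar zero, if we put $\bpi=\bzeta=1$.

For irreducible $\bR$, the proportions $\bC_N/(N+1)$ converge almost surely to the stationary distribution. \citet{gouet} treated the proportions in reducible urns, and \citet{zhang} does so for random replacements. Such results do not give the rates of the colors whose proportions tend to zero. For triangular $\bR$, these rates were obtained by \citet{bdm} under an additional hypothesis. \citet{janson24} proved a strong law with almost surely positive limits for triangular urns which may be unbalanced and have random replacements. His proof uses a branching process embedding and does not treat diagonal blocks of higher order. \citet{pouyanne} expands balanced urns with a large second eigenvalue in a Jordan basis. The counterpart of the problem for decomposable branching processes goes back to \citet{ks}.

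The general balanced case was settled by \citet{dm}, and we follow their formulation. By grouping the colors into communicating classes, we may assume that $\bR$ is block upper triangular, with blocks $\bQ_{mk}$, $1\le m,k\le K+1$, and that each diagonal block $\bQ_k=\bQ_{kk}$ is irreducible or the scalar zero \citep[Section~1.2]{seneta}. Let $\mu_k$, $\bpi^{(k)}$ and $\bzeta^{(k)}$ be the character and the eigenvectors of $\bQ_k$. Thus $\mu_k\le\mu_{K+1}=1$. A superscript $(k)$ on any other row vector selects the coordinates in the $k$-th block. We say that block $m$ \emph{feeds} block $k$ if $m<k$ and $\bQ_{mk}\ne\bzero$.

\begin{defn}\label{def:rate}
The \emph{rate pairs} $(\alpha_k,\beta_k)$ are defined recursively. Let $(a_k,b_k)$ be the lexicographically largest rate pair among the blocks feeding $k$, and let $\cD_k$ be the set of feeding blocks which attain it. If no block feeds $k$, let $(a_k,b_k)=(-\infty,0)$ and $\cD_k=\emptyset$. Then
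\[
(\alpha_k,\beta_k)=
\begin{cases}
(\mu_k,0), &\text{if } \mu_k>a_k,\\
(a_k,b_k+1), &\text{if } \mu_k=a_k,\\
(a_k,b_k), &\text{if } \mu_k<a_k.
\end{cases}
\]
\end{defn}

Theorem~3.1 of \citet{dm} says that $\bC_N^{(k)}/(N^{\alpha_k}\log^{\beta_k}N)$ converges almost surely and in $L^2$. Their main result, Theorem~5.3, identifies the limits when $\bR$ is in the so-called increasing order and satisfies an assumption~(A). (The numbers refer to the arXiv version.) Their proof is an induction over the blocks. At each step it estimates moments, constructs one martingale for the Perron--Frobenius eigenvector and a possibly complex martingale for every Jordan vector, and then reassembles the counts.

We prove both theorems in full by separating the probability from the block structure. The blocks enter through a calculus lemma on $e^{t\bR}$. The randomness enters through one martingale bound, which holds color by color and does not refer to blocks, eigenvalues or rates. The variation of constants formula joins the two. Apart from the facts quoted above, we use only textbook martingale theory and dominated convergence.

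The ingredients have earlier sources. The harmonic time scale is that of the differential equation method in stochastic approximation; see \citet{benaim} and, for urns, \citet{lp}. Linear equations driven by a martingale were used for the Gaussian approximation of urns by \citet{bhz} and \citet{zh}. A discrete variation of constants formula underlies the moment bounds of \citet{janson25}. Lemma~\ref{lem:exp} is a continuous time form of classical results on reducible nonnegative matrices \citep{rothblum,fs}, and we prove it directly. Lemma~\ref{lem:noise} is a maximal form of the usual argument by Kronecker's lemma, which \citet{dm} also use. The point of this article is that, once the noise in each color is measured against the mean of that same color, these tools give all the rates and limits at once.

Section~\ref{sec:aux} contains three lemmas. In Section~\ref{sec:rates} we obtain the rates and the limits for every balanced nonnegative matrix. Section~\ref{sec:order} recalls the increasing order, and in Section~\ref{sec:limits} we read off the main theorem.

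\section{Notation and auxiliary results}\label{sec:aux}

Inequalities and absolute values of vectors and matrices are taken entrywise. The letter $c$ denotes a nonrandom positive constant, which may change from line to line. Let $\bI_k$ consist of the columns of the $D\times D$ identity matrix which belong to the $k$-th block, and put
\[
g_k(t)=e^{\alpha_kt}(1+t)^{\beta_k},\qquad \bu(t)=\bC_0e^{t\bR}.
\]
The coordinates of $\bu$ are positive and nondecreasing. We first describe the growth of $e^{t\bR}$.

\begin{lem}\label{lem:exp}
For each $k$, the limit $\bH_k=\lim_{t\to\infty}e^{t\bR}\bI_k/g_k(t)$ exists. It is nonnegative, has no zero column and satisfies $\bR\bH_k=\alpha_k\bH_k$. With $\bU_k=\sum_{m\in\cD_k}\bH_m\bQ_{mk}$, we have
\begin{equation}\label{eq:H}
\bH_k=
\begin{cases}
(\text{a column vector})\,\bpi^{(k)}, &\text{if } \mu_k>a_k,\\
\beta_k^{-1}\,\bU_k\bzeta^{(k)}\bpi^{(k)}, &\text{if } \mu_k=a_k,\\
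\bU_k(\alpha_k\bI-\bQ_k)^{-1}, &\text{if } \mu_k<a_k.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
We use induction on $k$, and write $a,b,\mu$ for $a_k,b_k,\mu_k$. The matrix $\bX_k(t)=e^{t\bR}\bI_k$ satisfies $\bX_k'=\bX_k\bQ_k+\bF$, where $\bF=\sum_{m<k}\bX_m\bQ_{mk}\ge\bzero$. So
\[
\bX_k(t)=\bI_ke^{t\bQ_k}+\int_0^t\bF(s)e^{(t-s)\bQ_k}\,ds .
\]
If no block feeds $k$, then $\bF=\bzero$. Otherwise, by the induction hypothesis, $\bF(s)/(e^{as}(1+s)^b)$ is bounded and tends to $\bU_k$, which is nonnegative and nonzero. By \eqref{eq:PF}, $\bG(t)=e^{t(\bQ_k-\mu\bI)}$ is bounded and tends to $\bzeta^{(k)}\bpi^{(k)}$. Each of the next three limits follows by dominated convergence.

If $\mu>a$, then $e^{-\mu s}\bF(s)$ is integrable and
\[
\frac{\bX_k(t)}{g_k(t)}=\bI_k\bG(t)+\int_0^te^{-\mu s}\bF(s)\bG(t-s)\,ds
\to\Big(\bI_k+\int_0^\infty e^{-\mu s}\bF(s)\,ds\Big)\bzeta^{(k)}\bpi^{(k)} .
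\]
If $\mu=a$, the substitution $s=tv$ gives
\[
\frac{\bX_k(t)}{g_k(t)}=o(1)+\frac{t}{1+t}\int_0^1\frac{\bF(tv)}{e^{atv}(1+t)^b}\,\bG(t-tv)\,dv
\to\bU_k\bzeta^{(k)}\bpi^{(k)}\int_0^1v^b\,dv .
\]
If $\mu<a$, the substitution $s=t-v$ gives
\[
\frac{\bX_k(t)}{g_k(t)}=o(1)+\int_0^t\frac{\bF(t-v)}{e^{a(t-v)}(1+t)^b}\,e^{v(\bQ_k-a\bI)}\,dv
\to\bU_k\int_0^\infty e^{v(\bQ_k-a\bI)}\,dv ,
\]
and the last integral equals $(a\bI-\bQ_k)^{-1}$. This proves \eqref{eq:H}.

In each case the limit is a nonzero nonnegative matrix times a matrix with positive entries, so it has no zero column. Finally, divide $e^{s\bR}\bX_k(t)=\bX_k(t+s)$ by $g_k(t)$ and let $t\to\infty$. We get $e^{s\bR}\bH_k=e^{\alpha_ks}\bH_k$, and hence $\bR\bH_k=\alpha_k\bH_k$.
\end{proof}

Next we change the time scale of the urn. Let $t_0=0$ and $t_N=1+\frac12+\cdots+\frac1N$. Put $\bC(t)=\bC_N$ for $t_N\le t<t_{N+1}$, and define the \emph{noise}
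\[
\beps(t)=\bC(t)-\bC_0-\int_0^t\bC(s)\bR\,ds .
\]
The function $\by=\bC-\beps$ is continuous and piecewise linear, with $\by(0)=\bC_0$ and $\by'=\by\bR+\beps\bR$ between the points $t_N$. Solving this equation, we obtain the exact identity
\begin{equation}\label{eq:voc}
\bC(t)=\bC_0e^{t\bR}+\beps(t)+\int_0^t\beps(s)\bR e^{(t-s)\bR}\,ds .
\end{equation}
The next lemma is the only probabilistic estimate needed for convergence.

\begin{lem}\label{lem:noise}
There is a random variable $Z\in L^2$ such that $|\varepsilon_i(t)|\le Z\,u_i(t)^{2/3}$ for all colors $i$ and all $t\ge0$.
\end{lem}

\begin{proof}
It suffices to treat one color $i$. Put $M_N=\varepsilon_i(t_N)$ and $v_N=\E C_{N,i}$. By \eqref{eq:evol},
\[
\E[\bC_{N+1}-\bC_N\mid\cF_N]=\frac{\bC_N\bR}{N+1}=\int_{t_N}^{t_{N+1}}\bC(s)\bR\,ds .
\]
Thus $M_N$ is the martingale part of $C_{N,i}$, with $M_0=0$. The middle expression is a probability vector, so $|\varepsilon_i(t)-M_N|\le1$ for $t_N\le t<t_{N+1}$. Also, $\E\bC_N=\bC_0\prod_{n\le N}(\bI+\bR/n)$ and $\bzero\le\bI+\bR/n\le e^{\bR/n}$, so $v_N\le u_i(t_N)$.

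The increments of $C_{N,i}$ lie in $[0,1]$. Hence $v_N$ is nondecreasing and
\[
\E(M_n-M_{n-1})^2\le\E(C_{n,i}-C_{n-1,i})^2\le v_n-v_{n-1}.
\]
The martingale $T_N=\sum_{n=1}^Nv_n^{-2/3}(M_n-M_{n-1})$ therefore satisfies
\[
\E T_N^2\le\sum_{n\ge1}\frac{v_n-v_{n-1}}{v_n^{4/3}}\le\int_{v_0}^\infty x^{-4/3}\,dx<\infty .
\]
By Doob's inequality, $T^*=\sup_N|T_N|$ is in $L^2$. Summation by parts gives
\[
|M_N|=\Big|v_N^{2/3}T_N-\sum_{n=1}^{N-1}\big(v_{n+1}^{2/3}-v_n^{2/3}\big)T_n\Big|\le2T^*v_N^{2/3}.
\]
It follows that $|\varepsilon_i(t)|\le(2T^*+v_0^{-2/3})\,u_i(t)^{2/3}$ for all $t$.
\end{proof}

For $\lambda\ge0$, let $S_\lambda$ be the set of colors in the blocks with $\alpha_k\le\lambda$. If block $m$ feeds block $k$, then $\alpha_m\le\alpha_k$. So, for column vectors $\bx$,
\begin{equation}\label{eq:support}
\text{if $\bx$ vanishes outside $S_\lambda$, then so do $\bR\bx$ and $e^{t\bR}\bx$.}
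\end{equation}
Let $\beps^\lambda$ be $\beps$ with the coordinates outside $S_\lambda$ replaced by zero. For $\lambda>0$, Lemmas~\ref{lem:exp} and~\ref{lem:noise} give
\begin{equation}\label{eq:small}
\|\beps^\lambda(s)\|\le cZe^{3\lambda s/4}.
\end{equation}
We may therefore define the random row vectors
\[
\bY_0=\bC_0,\qquad \bY_\lambda=\bC_0+\int_0^\infty e^{-\lambda s}\beps^\lambda(s)\bR\,ds\quad\text{for }\lambda>0 .
\]
They act as random initial conditions, in the following sense.

\begin{lem}\label{lem:transfer}
Let $g(t)=e^{\lambda t}(1+t)^\beta$, with $\lambda>0$ and $\beta\ge0$. Suppose that $\bx$ vanishes outside $S_\lambda$ and that $e^{t\bR}\bx/g(t)\to\bh$. Then $\bC(t)\bx/g(t)\to\bY_\lambda\bh$ almost surely and in $L^2$.
\end{lem}

\begin{proof}
By \eqref{eq:voc} and \eqref{eq:support},
\[
\frac{\bC(t)\bx}{g(t)}=\bC_0\frac{e^{t\bR}\bx}{g(t)}+\frac{\beps^\lambda(t)\bx}{g(t)}+\int_0^t\beps^\lambda(s)\bR\,\frac{e^{(t-s)\bR}\bx}{g(t)}\,ds .
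\]
The first term tends to $\bC_0\bh$. By \eqref{eq:small}, the second is at most $cZe^{-\lambda t/4}$ in absolute value. The fraction inside the integral tends to $e^{-\lambda s}\bh$ for fixed $s$, and its norm is at most $cg(t-s)/g(t)\le ce^{-\lambda s}$. So the integrand is dominated by $cZe^{-\lambda s/4}$, and almost sure convergence follows. The whole expression is dominated by $c(1+Z)$, which gives convergence in $L^2$.
\end{proof}

\section{Rates of the color counts}\label{sec:rates}

The first assertion of the next theorem contains Theorem~3.1 of \citet{dm}. Here $\gamma$ is Euler's constant.

\begin{thm}\label{thm:rates}
Let $\bR$ be nonnegative, balanced and block upper triangular, with each diagonal block irreducible or the scalar zero. Then, for $k=1,\ldots,K+1$,
\begin{equation}\label{eq:L}
\frac{\bC_N^{(k)}}{N^{\alpha_k}\log^{\beta_k}N}\to\bL_k:=e^{\gamma\alpha_k}\,\bY_{\alpha_k}\bH_k\qquad\text{almost surely and in $L^2$.}
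\end{equation}
The limits satisfy the following relations.
\begin{enumerate}
\item[(a)] If $\mu_k>a_k$, then $\bL_k$ is a scalar random variable times $\bpi^{(k)}$.
\item[(b)] If $\mu_k=a_k$, then $\bL_k=\beta_k^{-1}\sum_{m\in\cD_k}\bL_m\bQ_{mk}\bzeta^{(k)}\bpi^{(k)}$.
\item[(c)] If $\mu_k<a_k$, then $\bL_k=\sum_{m\in\cD_k}\bL_m\bQ_{mk}(\alpha_k\bI-\bQ_k)^{-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $t_N-\log N\to\gamma$, it suffices for \eqref{eq:L} to show that $\bC^{(k)}(t)/g_k(t)\to\bY_{\alpha_k}\bH_k$ in both senses. If $\alpha_k>0$, this is Lemma~\ref{lem:transfer} applied to the columns of $\bI_k$.

Suppose that $\alpha_k=0$. All diagonal blocks within $S_0$ are zero, so \eqref{eq:support} gives $\bR^D\bI_k=\bzero$. Hence $\bu^{(k)}$ is a polynomial, and by Lemma~\ref{lem:exp} its degree is at most $\beta_k$. Now consider any color $i$. If the $i$-th column of $\bR$ is zero, then $\varepsilon_i\equiv0$. Otherwise $u_i(s)\ge C_{0,i}+s(\bC_0\bR)_i\ge c(1+s)$. So Lemma~\ref{lem:noise} yields
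\[
|\beps(s)|\le cZ(1+s)^{-1/3}\bu(s).
\]
We insert this in \eqref{eq:voc}. As $\bR e^{(t-s)\bR}\ge\bzero$ and $\bu(s)\bR e^{(t-s)\bR}=\bu'(t)$, we get
\[
|\bC(t)-\bu(t)|\le cZ\big((1+t)^{-1/3}\bu(t)+(1+t)^{2/3}\bu'(t)\big).
\]
In the $k$-th block, the right side is at most $cZ(1+t)^{\beta_k-1/3}$. Thus $\bC^{(k)}(t)/g_k(t)$ converges almost surely and in $L^2$ to $\lim\bu^{(k)}(t)/g_k(t)=\bC_0\bH_k$. This proves \eqref{eq:L}.

For (a)--(c), multiply \eqref{eq:H} on the left by $e^{\gamma\alpha_k}\bY_{\alpha_k}$. In cases (b) and (c), note that $\alpha_m=\alpha_k$ for all $m\in\cD_k$.
\end{proof}

We next decide which limits are random. Part~(iii) below is an addition to the results of \citet{dm} and is not needed for them. For triangular urns it is contained in \citet{janson24}.

\begin{prop}\label{prop:random}
In the setting of Theorem~\ref{thm:rates}, the following hold.
\begin{enumerate}
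\item[(i)] If $\alpha_k=0$, then $\bL_k$ is a positive constant.
\item[(ii)] If $0<\alpha_k<1$, then every coordinate of $\bL_k$ is nondegenerate, that is, not almost surely constant.
\item[(iii)] For every $k$, all coordinates of $\bL_k$ are almost surely positive.
\end{enumerate}
\end{prop}

\begin{proof}
If $\alpha_k=0$, then $\bL_k=\bC_0\bH_k$, which is positive by Lemma~\ref{lem:exp}. So let $\lambda=\alpha_k\in(0,1]$ and let $\bh$ be a column of $\bH_k$, rescaled to have largest entry one. We have to study $\bY_\lambda\bh$.

We know that $\bR\bh=\lambda\bh$, and $\bh$ vanishes outside $S_\lambda$ by \eqref{eq:support}. Put $\Pi_N=\prod_{n\le N}(1+\lambda/n)$. By \eqref{eq:evol}, $B_N=\bC_N\bh/\Pi_N$ is a martingale, with
\begin{equation}\label{eq:B}
B_n-B_{n-1}=\frac{\lambda}{\Pi_n}\Big(\bchi_n\bh-\frac{\bC_{n-1}\bh}{n}\Big).
\end{equation}
The product $\Pi_Ne^{-\lambda t_N}=\prod_{n\le N}(1+\lambda/n)e^{-\lambda/n}$ has a positive limit. So Lemma~\ref{lem:transfer}, with $\bx=\bh$ and $\beta=0$, shows that $B_N$ converges in $L^2$ to a positive constant multiple $B$ of $\bY_\lambda\bh$. In particular, $\E[B\mid\cF_N]=B_N$.

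If $B$ is constant, then so is $B_1$, and hence so is $\bchi_1\bh$. Every color can appear at the first draw, so $\bh=\bone$. Since $\bR\bone=\bone$, this forces $\lambda=1$, which proves (ii).

For (iii), we use \eqref{eq:B}, $\bzero\le\bh\le\bone$ and $\lambda\le1$ to get
\[
\E[(B_n-B_{n-1})^2\mid\cF_{n-1}]\le\frac{\lambda^2\,\bC_{n-1}\bh}{n\Pi_n^2}\le\frac{\lambda B_{n-1}}{n\Pi_n}=B_{n-1}\Big(\frac1{\Pi_{n-1}}-\frac1{\Pi_n}\Big).
\]
Conditioning on $\cF_N$ and summing over $n>N$ gives $\E[(B-B_N)^2\mid\cF_N]\le B_N/\Pi_N$. By Chebyshev's inequality,
\[
\Prob(B=0)\le\E\Big[\frac1{B_N\Pi_N}\Big]=\E\Big[\frac1{\bC_N\bh}\Big].
\]
At the $n$-th draw, color $i$ has conditional probability at least $C_{0,i}/n$. So every color is almost surely drawn infinitely often, and $\bC_N\bh=\bC_0\bh+\lambda\sum_{n\le N}\bchi_n\bh$ increases to infinity. Hence $\Prob(B=0)=0$ by bounded convergence.
\end{proof}

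\section{Matrices in the increasing order}\label{sec:order}

We recall the setting of the main theorem of \citet{dm}. From now on, a zero diagonal block may have order larger than one.

\begin{defn}
Block $k$ is \emph{leading} if $\mu_k\ge\mu_m$ for all $m<k$. Let $1=i_1<\cdots<i_{J+1}=K+1$ be the leading blocks, and put $i_{J+2}=K+2$. The $j$-th \emph{cluster} consists of the blocks $k$ with $i_j\le k<i_{j+1}$. Its \emph{leading character} is $\lambda_j=\mu_{i_j}$, and the \emph{order} of that character is $\kappa_j=\#\{j'<j:\lambda_{j'}=\lambda_j\}$.
\end{defn}

The pairs $(\lambda_j,\kappa_j)$ increase strictly with $j$ in the lexicographic order. If $\kappa_j>0$, then $(\lambda_{j-1},\kappa_{j-1})=(\lambda_j,\kappa_j-1)$. If $\lambda_j=0$, then each of the first $j$ clusters is a single zero block, so that $i_j=j$ and $\kappa_j=j-1$.

\begin{defn}\label{def:incr}
The matrix $\bR$ is in the \emph{increasing order} if
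\begin{enumerate}
\item[(i)] every zero diagonal block which is not leading is a scalar;
\item[(ii)] every block which is not leading is fed by a block of its own cluster;
\item[(iii)] $\bQ_{j-1,j}$ has no zero column whenever $\lambda_j=0$ and $j\ge2$.
\end{enumerate}
\end{defn}

The further assumption of \citet{dm} is the following, for $j\le J+1$.
\begin{enumerate}
\item[(A)] If $\lambda_j>0$ and $\kappa_j>0$, then block $i_j$ is fed by a block of cluster $j-1$.
\end{enumerate}

To apply Section~\ref{sec:rates}, we split the leading zero blocks into single colors. Each such color is regarded as a leading block of its cluster. The colors of one zero block do not feed one another.

\begin{lem}\label{lem:order}
Let $\bR$ be in the increasing order and satisfy \textup{(A)}. Then every block $k$ of the $j$-th cluster has the rate pair $(\lambda_j,\kappa_j)$. Moreover, the three cases of Theorem~\ref{thm:rates} occur as follows.
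\begin{enumerate}
\item[(a)] If $k$ is leading and $\kappa_j=0$, then $\mu_k>a_k$.
\item[(b)] If $k$ is leading and $\kappa_j>0$, then $\mu_k=a_k$, and $\cD_k$ consists of the blocks of cluster $j-1$ which feed $k$.
\item[(c)] If $k$ is not leading, then $\mu_k<a_k$, and $\cD_k$ consists of the blocks of cluster $j$ which feed $k$.
\end{enumerate}
Finally, $\lambda_j<1$ for $j\le J$.
\end{lem}

\begin{proof}
We use induction on $k$. In case (a), all earlier clusters have leading character less than $\lambda_j=\mu_k$, so $a_k<\mu_k$. In case (b), cluster $j-1$ feeds $k$, by (iii) or (A), and has a larger rate pair than all clusters before it. So $(a_k,b_k)=(\lambda_j,\kappa_j-1)$. In case (c), condition (ii) gives in the same way $(a_k,b_k)=(\lambda_j,\kappa_j)$, and $\mu_k<\lambda_j$. In each case Definition~\ref{def:rate} gives $(\alpha_k,\beta_k)=(\lambda_j,\kappa_j)$.

The entries of $e^{t\bR}$ are at most $e^t$, while $\bH_{K+1}\ne\bzero$. So the rate pair $(1,\kappa_{J+1})$ of the last block must have $\kappa_{J+1}=0$. This is the last assertion.
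\end{proof}

\section{Identification of the limits}\label{sec:limits}

As in \citet{dm}, put $\bW_{i_j}=\bI$ and
\begin{equation}\label{eq:W}
\bW_k=\sum_{m=i_j}^{k-1}\bW_m\bQ_{mk}(\lambda_j\bI-\bQ_k)^{-1}\qquad\text{for } i_j<k<i_{j+1}.
\end{equation}
When $\lambda_j>0$ and $\kappa_j>0$, put
\begin{equation}\label{eq:w}
w_j=\frac1{\kappa_j}\,\bpi^{(i_{j-1})}\sum_{m=i_{j-1}}^{i_j-1}\bW_m\bQ_{m,i_j}\bzeta^{(i_j)} .
\end{equation}

\begin{thm}[{\citealp[Theorem~5.3]{dm}}]\label{thm:main}
Let $\bR$ be nonnegative, balanced and in the increasing order, and assume \textup{(A)}. For $j\le J$ and $i_j\le k<i_{j+1}$,
\[
\frac{\bC_N^{(k)}}{N^{\lambda_j}\log^{\kappa_j}N}\to
\begin{cases}
\dfrac1{\kappa_j!}\,\bC_0^{(1)}\bQ_{12}\bQ_{23}\cdots\bQ_{j-1,j}, &\text{if } \lambda_j=0,\\[2ex]
V_j\,\bpi^{(i_j)}\bW_k, &\text{if } \lambda_j>0,
\end{cases}
\]
almost surely and in $L^2$. Here an empty product is the identity matrix, and $V_j$ is a nondegenerate random variable. If $\lambda_j>0$ and $\kappa_j>0$, then $V_j=w_jV_{j-1}$. For the last block, $\bC_N^{(K+1)}/N\to\bpi^{(K+1)}$ almost surely and in $L^2$.
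\end{thm}

\begin{proof}
Theorem~\ref{thm:rates} and Lemma~\ref{lem:order} give convergence at the stated rates. Denote the limit for the original, unsplit, $k$-th block by $\bL_k$. It remains to solve the relations (a)--(c) of Theorem~\ref{thm:rates}. In their sums we may include terms with $\bQ_{mk}=\bzero$.

First let $\lambda_j=0$. The counts in the first block never change, so $\bL_1=\bC_0^{(1)}$. For $j\ge2$, relation (b), applied to each color of block $j$, gives $\bL_j=\bL_{j-1}\bQ_{j-1,j}/(j-1)$. Iteration gives the stated product.

Next let $\lambda_j>0$, where we allow $j=J+1$. By (a) or (b), $\bL_{i_j}=V_j\bpi^{(i_j)}$ for a scalar random variable $V_j$. For the other blocks of the cluster, (c) reads
\[
\bL_k=\sum_{m=i_j}^{k-1}\bL_m\bQ_{mk}(\lambda_j\bI-\bQ_k)^{-1}.
\]
Comparing this with \eqref{eq:W}, we get $\bL_k=V_j\bpi^{(i_j)}\bW_k$. If $\kappa_j>0$, then (b) and \eqref{eq:w} give
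\[
V_j=\frac1{\kappa_j}\sum_{m=i_{j-1}}^{i_j-1}\bL_m\bQ_{m,i_j}\bzeta^{(i_j)}=w_jV_{j-1}.
\]
For $j\le J$ we have $\lambda_j<1$, so $V_j$ is nondegenerate by Proposition~\ref{prop:random}(ii).

Finally, the last block has the rate pair $(1,0)$, and the counts in all other blocks are $o(N)$. Since $\bC_N\bone=N+1$, we get $V_{J+1}=\bL_{K+1}\bone=1$.
\end{proof}

By Proposition~\ref{prop:random}(iii), the variables $V_j$ are almost surely positive. The same proposition shows that the constants $w_j$ and all coordinates of the vectors $\bpi^{(i_j)}\bW_k$ above are positive.

\end{document}
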